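\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Non-vanishing theorem for pseudo-effective divisors on Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{stepa}{Step}
\newtheorem{stepb}{Step}
\newtheorem{stepc}{Step}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
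We prove numerical non-vanishing for every pseudo-effective $\Q$-Cartier divisor on an lc Calabi--Yau pair whose asymptotic order along each lc place is zero. This covers all pseudo-effective divisors when the pair is klt, and it gives non-vanishing for generalized lc pairs on varieties of Calabi--Yau type. The condition on lc places cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
The ground field is $\mathbb{C}$.

We study which pseudo-effective divisors on a variety of Calabi--Yau type are effective up to numerical equivalence.

\begin{defn}
A normal projective variety $X$ is {\em of Calabi--Yau type} if it underlies an lc pair $(X,C)$ with $K_X+C\equiv0$.
An $\R$-Cartier divisor $D$ is {\em num-effective} if its pullback to a resolution is numerically equivalent to an effective $\R$-divisor.
\end{defn}

If $X$ is $\Q$-factorial or has rational singularities, this means that $D\equiv E\geq0$ on $X$ itself. If $D$ is a $\Q$-divisor, then $E$ can be taken rational.

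Hashizume \cite{has} proved non-vanishing for $K_X+\Delta$ when $(X,\Delta)$ is lc and $X$ is of Calabi--Yau type. Our main result concerns divisors which need be neither adjoint nor nef. We write $\sigma_E(D)$ for Nakayama's asymptotic order of $D$ along $E$.

\begin{thm}\label{thmmain}
Let $(X,C)$ be a projective lc pair with $K_X+C\equiv0$, and let $D$ be a pseudo-effective $\Q$-Cartier $\Q$-divisor on $X$. Suppose that $\sigma_E(D)=0$ for every lc place $E$ of $(X,C)$.

Then $D$ is num-effective. In particular, every nef $\Q$-Cartier divisor on $X$ is num-effective, and if $(X,C)$ is klt then so is every pseudo-effective $\Q$-Cartier divisor.
\end{thm}

The first corollary extends Hashizume's theorem to generalized pairs. Here NQC means that the nef part is a non-negative combination of nef Cartier divisors on a birational model. For $M=0$, numerical and $\R$-linear non-vanishing are equivalent by \cite{ckp}.

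\begin{cor}\label{corgen}
Let $(X,\Delta+M)$ be an NQC generalized lc pair with $X$ of Calabi--Yau type. If $K_X+\Delta+M$ is pseudo-effective, then it is num-effective.
\end{cor}

The second corollary has no Calabi--Yau hypothesis.

\begin{cor}\label{corklt}
Let $(X,\Delta)$ be a projective klt pair with rational boundary such that $K_X+\Delta$ is pseudo-effective. Then $K_X+\Delta+L$ is num-effective for every pseudo-effective $\Q$-Cartier $\Q$-divisor $L$.
\end{cor}

One would like to drop the condition on lc places from Theorem \ref{thmmain}. This is impossible.

\begin{prop}\label{propex}
In every dimension $\geq5$ there is a log smooth projective lc pair $(X,C)$ with $K_X+C\sim0$ carrying a pseudo-effective Cartier divisor which is not num-effective.
\end{prop}

On surfaces the condition is superfluous by Zariski decomposition. We do not know whether it is needed in dimensions three and four.

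The closest earlier results are the following.
\begin{itemize}
\item Log abundance and the existence of minimal models were established in the preprints \cite{oa-ab}, \cite{oa-mm} (see also \cite{cp}). They give non-vanishing for log canonical divisors without the Calabi--Yau hypothesis of \cite{has}.
\item Generalized abundance was established in \cite{oa-gen}. It gives Theorem \ref{thmmain} when $(X,C)$ is klt {\em and} $D$ is nef. Corollary \ref{corklt} for nef $L$ is the generalized non-vanishing conjecture.
\item Numerical non-vanishing for generalized lc pairs was proposed, and proved for surfaces, in \cite{hanliu}. Nef divisors on lc threefolds with nef anti-log canonical divisor are treated in \cite{lmptx}.
\item For klt pairs, Theorem \ref{thmmain} is a consequence of the cone conjecture for the effective cone whenever that conjecture is available (cf.~\cite{glsw}).
\end{itemize}

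The nef case does not formally imply the pseudo-effective case, because the $D$-MMP is not known to terminate until $D$ is known to be num-effective. We use \cite{oa-ab}, \cite{oa-mm} and the preprint \cite{bfmt} as inputs, in the form of Theorems \ref{thmab} and \ref{thmcbf}. Thus we do not give a new proof of ordinary non-vanishing. We do not use \cite{oa-gen}.

The reduction by pseudo-effective thresholds and Mori fiber spaces follows the plan of \cite{has}, with boundedness of Fano varieties in place of the ACC. When $C=0$ we adapt the method of \cite{oa-ab}. The $\mathbb{P}^1$-bundle over $X\times X$, the Frobenius estimate for its Seshadri constant, and the study of the resulting centers and correspondences through the two projections come from there. To treat a non-nef divisor unrelated to $K_X$, we combine this method with the successive minima of \cite{ai}, a subadjunction which records fractional parts, and Birkar's theorem on polarised varieties \cite{bir-pol}.

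Section \ref{sec2} fixes notation and states the results we quote. Theorem \ref{thmmain} is proved in Section \ref{sec3}, and the remaining statements in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}
We first fix our conventions and then list the theorems on which the proof depends.

\begin{say}[Pairs and divisors]
We write $A(E,X,B)$ for the log discrepancy and put $A_X(E)=A(E,X,0)$. We write $G\preceq G'$ if $G'-G$ is pseudo-effective. An {\em integral} divisor is a Weil divisor with integer coefficients.

A {\em CY pair} is a projective $\Q$-factorial dlt pair $(X,C)$ with $C$ rational and $K_X+C\sim_\Q0$. A {\em $K$-trivial variety} is a projective $\Q$-factorial canonical variety with $K_X\sim_\Q0$.

For a $\Q$-divisor $\Delta\geq0$, a subvariety $V$ is an {\em exceptional lc center} of $(Z,\Delta)$ if, near the generic point of $V$, the pair is lc and has a unique lc place, whose center is $V$. The results of \cite{bchm} are used freely.
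\end{say}

\begin{say}[Very general points]\label{sayvg}
A very general point of $X$ is a point outside a countable union $\Sigma$ of proper closed subsets, which we enlarge when necessary. We always include in $\Sigma$ the singular locus and the diminished base loci of all pseudo-effective rational classes. If $X$ is not uniruled, we include all rational curves.

Let $V\not\subset\Sigma$ be a subvariety. Then pseudo-effective $\Q$-divisors restrict to pseudo-effective divisors on $V$. Hence intersection numbers of nef $\Q$-divisors on $V$ are monotone for $\preceq$. If $X$ is smooth and $V'\to V$ is generically finite and surjective with $V'$ smooth, then $K_{V'}-K_X|_{V'}$ is linearly equivalent to an effective divisor. Indeed, for suitable $\Sigma$ the deformations of $V$ generically generate its normal sheaf.
\end{say}

\begin{say}[Asymptotic orders]\label{saysigma}
Let $D$ be pseudo-effective on $X$, let $H$ be ample, and let $E$ be a prime divisor over $X$. Then
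$$\sigma_E(D)=\lim_{\eta\to0^+}\inf\{\ord_E G\mid 0\leq G\equiv D+\eta H\}.$$
For $\Q$-factorial $X$ put $N_\sigma(D)=\sum_{E\subset X}\sigma_E(D)E$. We use the following facts from \cite[III.1, III.5 and V.1]{nakayama}.
\begin{enumerate}
\item The function $\sigma_E$ is lower semicontinuous on the pseudo-effective cone. The components of $N_\sigma(D)$ are numerically independent, and every effective divisor supported on them has Iitaka dimension zero.
\item We have $\kappa_\sigma(D)=0$ if and only if $D\equiv N_\sigma(D)$. This property passes to every $D'$ with $0\preceq D'\preceq D$.
\item If $0\leq N\leq N_\sigma(D)$, then $D-N$ is pseudo-effective and $\sigma_E(D)=\sigma_E(D-N)+\ord_EN$. If $N\geq0$ is supported on $N_\sigma(D)$, then $N_\sigma(D+N)=N_\sigma(D)+N$. In the latter case $D$ is num-effective if $D+N$ is.
\item If $g$ is a surjective morphism and $\ord_E$ restricts to $e\cdot\ord_P$, then $\sigma_E(g^*D)=e\,\sigma_P(D)$.
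\end{enumerate}
\end{say}

\begin{thm}[\cite{oa-ab}, \cite{oa-mm}]\label{thmab}
Every projective lc pair with rational boundary and pseudo-effective log canonical divisor has a good minimal model.
\end{thm}

For $\Q$-factorial dlt pairs this model is reached by an MMP with scaling \cite[Theorem 4.1]{bir-flip}. For klt pairs the relative version follows by \cite[Theorem 2.12]{hx}.

\begin{thm}[{\cite{kawamata}, \cite{ambro}, \cite[Theorem 1.5]{bfmt}}]\label{thmcbf}
Let $g\colon W\to T$ be a contraction of normal projective varieties. Let $(W,\Xi)$ be a sub-pair with rational coefficients such that $K_W+\Xi\sim_{\Q,T}0$ and the generic fiber is crepant birational to an lc pair. Then
$$K_W+\Xi\sim_\Q g^*(K_T+B_T+M_T),$$
where $M_T$ is the pushforward of a semi-ample $\Q$-divisor on a birational model of $T$. The generalized log discrepancy of a prime divisor $P$ over $T$ is the minimum of $A(E,W,\Xi)/e$ over all $E$ such that $\ord_E$ restricts to $e\cdot\ord_P$ with $e>0$.
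\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{bir-bab}, \cite[Theorem 1.3]{bir-pol}}]\label{thmbirkar}
Fix $d$ and $\epsilon>0$.
\begin{enumerate}
\item The $\epsilon$-lc Fano varieties of dimension $d$ form a bounded family.
\item There is $m=m(d)$ with the following property. If $W$ is a projective klt variety of dimension $d$ and $P$ is a nef and big integral divisor with $0\preceq K_W\preceq P$, then $|mP|$ defines a birational map.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{lehmann}}]\label{thmred}
Let $P$ be a pseudo-effective divisor on a smooth projective variety $W$. There is a dominant rational map $\rho\colon W\dashrightarrow T$ with irreducible general fibers such that
\begin{enumerate}
\item on a resolution of $\rho$, the very general fiber $F$ has $\kappa_\sigma(P|_F)=0$,
\item $\rho$ contracts every $P$-trivial curve through a very general point, and
\item every dominant rational map satisfying (2) factors through $\rho$.
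\end{enumerate}
\end{thm}

Finally, let $N$ be a semi-ample and big $\Q$-divisor on a projective variety $Z$ of dimension $d$, and let $z$ be a very general point. Let $\Bs_t$ be the common zero locus of the sections of all $kN$ having order $>kt$ at $z$. The {\em successive minima} $\ep_1\geq\dots\geq\ep_d>0$ are
$$\ep_i(N)=\min\{t\geq0\mid {\rm codim}_z\Bs_t<i\}.$$

\begin{thm}[\cite{ai}]\label{thmai}
With this notation the following hold.
\begin{enumerate}
\item $\ep_d$ is the Seshadri constant of $N$ at $z$, and $\prod\ep_i\leq N^d\leq d!\prod\ep_i$.
\item Let $V\ni z$ be a component of $\Bs_t$. A section of $kN$ of order $\ell>kt$ at $z$ has order at least $\ell-kt$ along $V$.
\end{enumerate}
\end{thm}

Part (2) is the differentiation lemma of \cite{ekl} and \cite{nakamaye}. Recall also that $N^{\dim B}\cdot B\geq\ep_d^{\dim B}$ for every subvariety $B\ni z$. For every rational $s<\ep_d$, some $kN$ separates $ks$-jets at $z$.

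\section{Proof of Theorem \ref{thmmain}}\label{sec3}

We begin with four lemmas on local positivity. We then show how the problem descends along a fibration, treat $K$-trivial varieties, and finish by induction.

\begin{lem}\label{lemgap}
Let $N$ be a semi-ample and big $\Q$-divisor on a normal projective $\Q$-factorial variety $Z$ of dimension $d$. Suppose that $\ep_i>4\ep_{i+1}$ for some $1\leq i<d$. Then a very general point $z$ lies on an exceptional lc center $V$ of a pair $(Z,\Delta)$ such that
$$\dim V=d-i,\qquad N^{d-i}\cdot V\leq4^dd!\,\ep_{i+1}^{d-i},\qquad\Delta\preceq\frac{5d}{\ep_i}N.$$
\end{lem}

\begin{proof}
Let $V\ni z$ be a component of $\Bs_{\ep_{i+1}}$ of codimension $i$. For $j\leq i$ and $k$ sufficiently divisible, let $\mathfrak d_j\subset|kN|$ consist of the divisors of multiplicity $>k\ep_j/2$ at $z$. Its base locus has codimension at least $j$ near $z$. Its members have multiplicity at least $k\ep_j/4$ along $V$ by Theorem \ref{thmai}(2).

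General members of $\mathfrak d_1,\dots,\mathfrak d_i$ therefore meet properly near $z$, and $V$ is a component of their intersection. Intersect them successively, each time discarding the components which do not contain $V$. Since $N$ is nef, we get
$$(N^{d-i}\cdot V)\prod_{j\leq i}(\ep_j/4)\leq N^d\leq d!\prod_{j\leq d}\ep_j.$$
This is the degree bound.

Moreover, $V$ is a component of the base locus of $\mathfrak d_i$. The lc threshold of the base ideal at the generic point of $V$ is at most $4i/(k\ep_i)$. Multiply the average of many general members of $\mathfrak d_i$ by this threshold, and break ties with a small ample divisor \cite[8.7.1]{kollar}. This gives $\Delta$.
\end{proof}

The restriction of an integral divisor to a center need not be integral. The next lemma shows that the different pays for rounding it up. A related problem is treated in \cite[Section 3]{bir-pol}.

\begin{lem}\label{lemadj}
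Let $Z$ be a normal projective $\Q$-factorial variety with $K_Z\preceq0$. Let $V$ be an exceptional lc center of $(Z,\Delta)$ through a very general point, let $N\succeq\Delta$ be a $\Q$-divisor, and let $G$ be an integral divisor with $V\not\subset\Supp G$. Then there is a projective birational morphism $\widehat V\to V$ from a $\Q$-factorial klt variety such that
$$K_{\widehat V}+\widehat\Gamma\preceq N|_{\widehat V},\qquad\text{where }\ \widehat\Gamma=\lceil G|_{\widehat V}\rceil-G|_{\widehat V}.$$
\end{lem}

\begin{proof}
Let $\mu\colon Z'\to Z$ be a log resolution of $\Delta$ and $G$. Write $K_{Z'}+E+\Delta'=\mu^*(K_Z+\Delta)$, where $E$ is the lc place over $V$. Put $\Delta_E=\Delta'|_E$, and let $\varphi\colon E\to V^\nu$ be the map to the normalization. Kawamata's subadjunction (\cite{kawamata}, \cite[8.6]{kollar}) gives
$$(K_Z+\Delta)|_{V^\nu}\sim_\Q K_{V^\nu}+\Theta+M.$$
Here $M$ is the pushforward of a nef divisor. The coefficient of a prime divisor $P$ in $\Theta$ is $1-t_P$, where $t_P$ is the lc threshold of $\varphi^*P$ for $(E,\Delta_E)$ over the generic point of $P$.

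We claim that $\Theta\geq\{G|_{V^\nu}\}$. By relative Kawamata--Viehweg vanishing, the map
$$\mu_*\cO_{Z'}(\lceil\mu^*G-\Delta'\rceil)\longrightarrow\mu_*\cO_E(\lceil G|_E-\Delta_E\rceil)$$
is surjective. Its source is contained in $\cO_Z(G)$. So a rational function $\psi$ on $V$ which is a local section of the target satisfies $\ddiv\psi+G|_{V^\nu}\geq0$ locally.

Let $\gamma$ be the coefficient of $P$ in $G|_{V^\nu}$, and localize at the generic point $\xi$ of the image of $P$. Choose $\psi$ of order $-\lfloor\gamma\rfloor-1$ at $P$ and of very large order at the other primes over $\xi$. Then $\psi$ is not a section of the target. The horizontal coefficients of $\Delta_E$ are less than one. Hence $\Delta_E+(1-\{\gamma\})\varphi^*P$ has coefficient at least one along some divisor dominating $P$. Thus $t_P\leq1-\{\gamma\}$, which proves the claim. Applied to $-G$, the claim gives $\Theta\geq\lceil G|_{V^\nu}\rceil-G|_{V^\nu}$.

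Take a log resolution $V'\to V^\nu$, and let $\widehat V$ be a minimal model over $V^\nu$ of the klt pair $(V',\lceil G|_{V'}\rceil-G|_{V'})$. Let $H$ be any ample $\Q$-divisor on $V^\nu$. Since $M+H$ is $\Q$-linearly equivalent to an effective divisor,
$$(K_Z+\Delta)|_{\widehat V}+H|_{\widehat V}-(K_{\widehat V}+\widehat\Gamma)$$
is $\Q$-linearly equivalent to a divisor with effective pushforward to $V^\nu$. That divisor is anti-nef over $V^\nu$, so it is effective by the negativity lemma. Let $H$ tend to zero and use $K_Z+\Delta\preceq N$.
\end{proof}

\begin{lem}\label{lemvol}
For every $d$ there is $c_d>0$ with the following properties.
\begin{enumerate}
\item Let $W$ be a non-uniruled projective klt variety of dimension $\leq d$, and let $P$ be a big $\Q$-Cartier integral divisor. Then $\vol(K_W+P)\geq c_d$.
\item In Lemma \ref{lemadj}, suppose that $\dim Z\leq d$, that $N$ is nef, and that $0\preceq G\preceq N$. Let $h\colon V'\to B$ be a surjective morphism from a resolution of $V$ to a non-uniruled projective variety, possibly a point. Let $W$ be a component of a very general fiber, of dimension $w>0$. If $W$ is not uniruled and $K_W+G|_W$ is big, then $N^w\cdot W\geq3^{-d}c_d$.
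\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a resolution $\pi\colon W'\to W$ and an ample $\Q$-divisor $Q\leq\pi^*P$ whose fractional part has simple normal crossings. The integral divisor $P'=K_{W'}+\lceil Q\rceil$ is $\Q$-linearly equivalent to a klt log canonical divisor. It is big because $K_{W'}$ is pseudo-effective. Theorem \ref{thmbirkar}(2) applies on its minimal model and bounds $\vol(P')$ from below. Finally, $\pi_*P'\leq K_W+P$.

(2) We may assume that $V'$ dominates $\widehat V$. The fibers of $V'\to\widehat V$ are rationally chain connected by \cite{hm}, and no rational curve passes through a very general point of $B$. Hence $\widehat V\dashrightarrow B$ is a proper morphism over an open subset of $B$. The image $\widehat W$ of $W$ is a component of a very general fiber. So it is klt and $K_{\widehat W}=K_{\widehat V}|_{\widehat W}$.

The divisor $P=(K_{\widehat V}+G+\widehat\Gamma)|_{\widehat W}$ is integral and big, and Lemma \ref{lemadj} gives $K_{\widehat W}+P\preceq3N|_{\widehat W}$. Now apply (1).
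\end{proof}

The next lemma is the Frobenius estimate of \cite{oa-ab}, adapted to our setting. We give a full proof.

\begin{lem}\label{lemfrob}
Let $X$ be a $K$-trivial variety of dimension $n$, let $L$ be an ample $\Q$-divisor, and let $D$ be an integral divisor. Let $q$ be a positive integer with $q|D\cdot L^{n-1}|\leq L^n$. For $kL$ Cartier put
$$R_k=\bigoplus_{|a|\leq kq}t^a\,H^0(kL+aD)\otimes H^0(kL-aD)\subset\mathbb C(X\times X)(t).$$
If some $R_{k_0}$ separates $k_0s$-jets at a general point of $X\times X\times\mathbb G_m$, then
$$s\leq6(2n+1)\,L^n/\ep_n(L)^{n-1}.$$
\end{lem}

\begin{proof}
Put $\theta=(2n+1)/s$. If the assertion fails, there is a rational $\ep<\ep_n(L)$ with $6\theta L^n<\ep^{n-1}$. Since $\ep^n\leq L^n$, we also have $(3\theta)^nL^n<1/2$.

Let $U$ be the smooth locus of $X$. Let $\Gamma\subset U$ be the intersection of $n-1$ general members of $|hL|$, with $h$ large and divisible. The bundle $\Omega_U|_\Gamma$ is nef by \cite{miyaoka} and has degree zero, so $T_U|_\Gamma$ is nef. Its twist by a $\Q$-divisor of degree $\eta=\theta(L\cdot\Gamma)/n$ is therefore ample. Also $L-\ep E$ is ample on the blow-up of some smooth point, where $E$ is the exceptional divisor.

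Spread out these data and the sections separating jets, and reduce to an algebraically closed field $\kappa$ of characteristic $p\gg0$. We keep the notation. Ampleness is open, and tensor products of nef bundles are nef \cite{barton}. So we have:
\begin{enumerate}
\item[(i)] every line subbundle of $\Omega_U^{\otimes l}|_\Gamma$ has degree at most $l\eta$;
\item[(ii)] for general $y\in U$, every effective divisor $G$ satisfies $\ep^{n-1}{\rm mult}_yG\leq G\cdot L^{n-1}$.
\end{enumerate}
Let $k$ be the least multiple of $k_0$ with $ks\geq(2n+1)p$, so that $k/p\to\theta$ as $p\to\infty$. Let $F$ be the Frobenius of $U$ and put $\cE=F_*\cO_U(kL)$, a bundle of rank $r=p^n$.

We first bound $h^0(U,\cE\otimes\cE)=h^0(U,(F^*\cE)(kL))$. The bundle $F^*\cE$ has a filtration with quotients ${\rm T}^l(\Omega_U)(kL)$ for $0\leq l\leq n(p-1)$. Here the truncated symmetric power ${\rm T}^l(\Omega_U)$ is a subbundle of $\Omega_U^{\otimes l}$ \cite[Theorem 3.7]{sun}. By (i), line subbundles of $(F^*\cE)(kL)|_\Gamma$ have degree at most $M=2kL\cdot\Gamma+np\eta$.

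Filter sections by their order along $\Gamma$, whose conormal bundle is $\cO_\Gamma(-hL)^{\oplus(n-1)}$. The bundle $(F^*\cE)(kL-jhL)|_\Gamma$ has at most $r(M+1)$ independent sections, and none if $jhL\cdot\Gamma>M$. Thus
$$h^0(\cE\otimes\cE)\leq r(M+1)\Bigl(\frac{M}{hL\cdot\Gamma}+1\Bigr)^{n-1}=\bigl((3\theta)^nL^n+o(1)\bigr)r^2<\frac{r^2}2.$$
The determinant of each ${\rm T}^l(\Omega_U)$ is a multiple of $K_U$. So the same filtration gives $c_1(\cE)\cdot L^{n-1}=r(k/p)L^n$.

Taking products of sections, we see that $R_k$ separates $ks$-jets at a point $(x,x',t_0)$. Hence $R_k$ surjects onto
$$\cO_x/\mathfrak m_x^{[p]}\otimes\cO_{x'}/\mathfrak m_{x'}^{[p]}\otimes\kappa[t]/(t^p-t_0^p).$$
Take the coefficient of $t^0$. The summands with $a=pb$, which are $H^0(\cE(bD))\otimes H^0(\cE(-bD))$, then span the fiber of $\cE\boxtimes\cE$ at $(x,x')$. We obtain a generically bijective map
$$\Phi\colon\bigoplus_{i=1}^{r^2}\cO_U(-b_iD)\boxtimes\cO_U(b_iD)\longrightarrow\cE\boxtimes\cE,\qquad|b_i|\leq kq/p.$$

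On the diagonal the source is trivial, so the rank of $\Phi$ there is at most $h^0(\cE\otimes\cE)$. Therefore $\det\Phi$ vanishes to order at least $r^2/2$ at every point of the diagonal. Restrict it to $U\times\{y\}$ for general $y$. We get an effective divisor of class $rc_1(\cE)+\sum b_iD$ with multiplicity at least $r^2/2$ at $y$. Its degree is at most $2r^2(k/p)L^n$. By (ii), and letting $p\to\infty$, we find $\ep^{n-1}\leq4\theta L^n$. This is a contradiction.
\end{proof}

We turn to fibrations. Let $g\colon W\to T$ be an equidimensional contraction of projective varieties, where $T$ is smooth and $W$ has quotient singularities. Let $F$ be a very general fiber. Call a $\Q$-divisor $N\geq0$ {\em $g$-rigid} if $N|_F=N_\sigma(N|_F)$ and every prime divisor on $T$ is the image of a prime divisor not contained in $\Supp N$. The following is a rational form of results in \cite{nakayama} and \cite{lehmann}.

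\begin{lem}\label{lemrigid}
Let $g$ be as above.
\begin{enumerate}
\item If $N$ is $g$-rigid and $g^*B+N$ is pseudo-effective, then $N\leq N_\sigma(g^*B+N)$ and $B$ is pseudo-effective.
\item If $D$ is a pseudo-effective $\Q$-divisor with $\kappa_\sigma(D|_F)=0$, then $D\equiv g^*D_T+N$ for a $\Q$-divisor $D_T$ and a $g$-rigid $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Restriction to $F$ shows that the horizontal part of $N$ is at most $N_\sigma(g^*B+N)$. Subtracting it, we may assume that $N$ is vertical. Then $N$ is very exceptional over $T$. The divisor $N-N_\sigma(g^*B+N)$ is numerically equivalent over $T$ to a limit of movable divisors. By \cite[Lemma 3.3]{bir-flip} it is anti-effective. Hence $g^*B$ is pseudo-effective, and so is $B$.

(2) The divisor $N_\sigma(D|_F)\equiv D|_F$ is rational, since its components are numerically independent. On the geometric generic fiber it is Galois invariant, so it is the restriction of a horizontal $\Q$-divisor $N^h$. We have $N^h\leq N_\sigma(D)$. Thus $D-N^h$ is pseudo-effective and numerically trivial on $F$.

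On a resolution of $W$, take a closed positive current in the class of $D-N^h$. Over the open set where the fibration is smooth, its fiber components have mass zero. By positivity and closedness it is there the pullback of a closed positive current. The latter has finite mass, so it extends to $T$ by the Skoda--El Mir theorem. By the support theorem, the class of $D-N^h$ lies in the span of $g^*H^2(T,\R)$ and vertical divisors. Semisimplicity of polarized Hodge structures and the Lefschetz $(1,1)$-theorem give $D-N^h\equiv G$ for a vertical $\Q$-divisor $G$.

Let $D_T$ be the largest $\Q$-divisor with $g^*D_T\leq G$, and put $N=N^h+G-g^*D_T$.
\end{proof}

The hypothesis of Theorem \ref{thmmain} may be lost when we subtract a multiple of $C$. We therefore carry a second condition through the induction.

\begin{defn}
Let $(X,C)$ be a CY pair and let $D$ be a pseudo-effective $\Q$-divisor. We consider the following conditions.
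\begin{enumerate}
\item[(a)] $\sigma_E(D)=0$ for every lc place $E$ of $(X,C)$.
\item[(b)] There are rational numbers $\lambda,c>0$ and $\Q$-divisors $B_j\geq0$ such that every $(X,(1+c)B_j)$ is klt and $K_X+B_j\to\lambda D$ in $N^1(X)$.
\end{enumerate}
Let $({\rm T}_n)$ be the statement that $D$ is num-effective whenever $\dim X\leq n$ and (a) or (b) holds.
\end{defn}

\begin{lem}\label{lemdesc}
Let $(X,C)$ be a CY pair and let $D$ be a pseudo-effective $\Q$-divisor. Let $(X',C')$ be a projective sub-pair crepant birational to $(X,C)$. Let $f\colon X'\to Z$ be a contraction such that $C'$ is effective over the generic point of $Z$. Suppose that, on a common resolution, $D$ has $\kappa_\sigma=0$ on the very general fiber over $Z$.

Then there are a CY pair $(Y,C_Y)$, with $Y$ birational to $Z$, and a pseudo-effective $\Q$-divisor $D_Y$ with the following properties.
\begin{enumerate}
\item If $D_Y$ is num-effective, then so is $D$.
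\item If $D$ satisfies {\rm(a)}, then so does $D_Y$.
\item Suppose that $X\dashrightarrow X'$ is a birational contraction to a $\Q$-factorial klt variety, that $f$ is a $K_{X'}$-Mori fiber space, and that the transform $D'$ of $D$ is numerically trivial over $Z$. If $D$ satisfies {\rm(b)}, then so does $D_Y$.
\end{enumerate}
\end{lem}

\begin{proof}
We divide the proof into three steps.

\begin{stepa}
In this step we construct $Y$.

By \cite{ak} and \cite{adk} there is an equidimensional toroidal model $g\colon W\to T$ of $f$, with $T$ smooth and $W$ having quotient singularities. We may assume that there are birational morphisms $p\colon W\to X$ and $p'\colon W\to X'$. We may also assume that the toroidal boundary contains the $p$-exceptional divisors and the transforms of $C$ and $N_\sigma(D)$, and that the moduli part in Theorem \ref{thmcbf} descends to $T$. Replacing the moduli part by a general member with small coefficients gives a log smooth sub-lc pair $(T,C_T)$ with $K_T+C_T\sim_\Q0$. By Lemma \ref{lemrigid},
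$$p^*D\equiv g^*D_T+N,\qquad0\leq N\leq N_\sigma(p^*D),\qquad D_T\succeq0.$$

Call a prime divisor on $T$ {\em visible} if it has coefficient one in $C_T$, or if it is the image of a prime divisor on $X$ outside $\Supp N_\sigma(D)$. Visible divisors have non-negative coefficient in $C_T$, because $C\geq0$. All other prime divisors lie in the toroidal boundary. Choose a $\Q$-divisor $J\geq0$, supported exactly on the latter, such that $C_T+J$ is a boundary with the same components of coefficient one as $C_T$.

The divisor $p_*g^*J$ is supported on $N_\sigma(D)$, so $\kappa(J)=0$. By Theorem \ref{thmab}, an MMP for $K_T+C_T+J\sim_\Q J$ contracts $J$. It ends with a CY pair $(Y,C_Y)$ crepant birational to $(T,C_T)$. The map $T\dashrightarrow Y$ is an open immersion outside $\Supp J$, and $\Supp J$ contains no lc center of $(T,C_T)$. Let $D_Y$ be the transform of $D_T$.
\end{stepa}

\begin{stepa}
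In this step we prove (1) and (2).

If $D_Y$ is num-effective, then so is $D_T+kJ$ for $k\gg0$. Hence so is $D+kp_*g^*J$, and (1) follows from \ref{saysigma}(3).

Every lc place $P$ of $(T,C_T)$ lies under an lc place of $(X,C)$. If (a) holds, then \ref{saysigma}(3) and (4) give $\sigma_P(D_T)=0$. The map $T\dashrightarrow Y$ is an isomorphism at the generic point of the center of $P$. Pushing forward effective divisors and using lower semicontinuity, we get $\sigma_P(D_Y)=0$.
\end{stepa}

\begin{stepa}
In this step we prove (3). Positive constants $c_i$ below are independent of $j$ and of the valuations.

Multiply the $B_j$ by rational numbers tending to one, and decrease $c$, so that $K_{X'}+B'_j\sim_{\Q,Z}0$. Put
$$R=p^*D-p'^*D',\qquad R_j=p^*(K_X+B_j)-p'^*(K_{X'}+B'_j).$$
These divisors are $p'$-exceptional, and $R_j\to\lambda R$ coefficientwise. On a general fiber $F$ we have $R|_F\equiv N|_F\geq0$. So $N|_F$ is exceptional over the fiber of $f$, and it equals $R|_F$ by the negativity lemma. Thus $R-N$ is vertical and numerically trivial over $T$. Since $g$ is equidimensional, $R-N$ is a pullback from $T$.

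Put $N_j=\lambda N+R_j-\lambda R$, and define $\Xi_j$ by
$$K_W+\Xi_j=p^*(K_X+B_j)-N_j=p'^*(K_{X'}+B'_j)+\lambda(R-N).$$
A fixed effective $\Q$-Cartier divisor $G$ on a birational model of $X$ is dominated by the pullback of an effective divisor on $X$. Since $X$ is klt, it follows that
\begin{equation}\label{eqlct}
\ord_EG\leq{\rm const}\cdot A_X(E)\quad\text{for all }E.
\end{equation}
We have $A(E,X,B_j)\geq\frac c{1+c}A_X(E)$, $N\geq0$ and $R_j-\lambda R\to0$. Hence $A(E,W,\Xi_j)\geq c_1A_X(E)$ for $j\gg0$.

The generic fiber of $(W,\Xi_j)$ is crepant to that of $(X',B_j')$. So Theorem \ref{thmcbf} gives generalized sub-pairs with
$$K_T+B_{T,j}+M_{T,j}\longrightarrow\lambda D_T\quad\text{in }N^1(T).$$
Let $a_j(P)$ denote their log discrepancies. If $\ord_E$ restricts to $e\cdot\ord_P$, then $A_X(E)\geq A(E,X,C)\geq eA(P,Y,C_Y)$. By \eqref{eqlct} we also have $A_X(E)\geq c_2e\ord_PC_Y$. Since $A_Y(P)=A(P,Y,C_Y)+\ord_PC_Y$, we obtain $a_j(P)\geq c_3A_Y(P)$.

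Push these sub-pairs forward to $Y$. Their classes are bounded, and $T\dashrightarrow Y$ is an open immersion outside $\Supp J$. So the log discrepancy of $P$ changes by at most $c_4\ord_PJ$. This is at most $c_4A(P,Y,C_Y)$, since $(T,C_T+J)$ is lc. Fix a small rational $s>0$ and put $\Theta_j=(1-s)C_Y+sB_{Y,j}$. Then the log discrepancies of $(Y,\Theta_j+sM_{Y,j})$ are at least $sc_3A_Y(P)$, and
$$K_Y+\Theta_j+sM_{Y,j}\longrightarrow s\lambda D_Y.$$

It remains to make the boundary effective. Every prime divisor $P$ on $Y$ is visible. If $P\subset\lfloor C_Y\rfloor$, then $a_j(P)$ is bounded above, so $P$ has positive coefficient in $\Theta_j$ for small $s$. Otherwise $P$ is the image of a divisor $E$ on $X$ with $\ord_EN=0$. Its coefficient in $B_{Y,j}$ is then at least $-|\ord_EN_j|$. So the negative part of $\Theta_j$ is supported on a fixed divisor and tends to zero. We delete it.

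Now there is $c'>0$ such that $(Y,(1+c')(\Theta_j+sM_{Y,j}))$ is generalized klt for all $j\gg0$. After adding an arbitrarily small ample divisor, the generalized boundary is $\Q$-linearly equivalent to a klt boundary. This proves (b) for $D_Y$.
\end{stepa}
\end{proof}

\begin{lem}\label{lembig}
Assume $({\rm T}_{n-1})$. Let $X$ be a $K$-trivial variety of dimension $n$, and let $D$ be a pseudo-effective $\Q$-divisor which is not num-effective. Let $V$ be a smooth projective variety of positive dimension, mapping generically finitely onto a subvariety of $X$ through a very general point. If $\dim V<n$, or if $V$ is birational to an abelian variety, then $K_V+D|_V$ is big.
\end{lem}

\begin{proof}
We first argue as in \cite{gl}. For a resolution $W\to X$, let $\rho_W$ be the map of Theorem \ref{thmred} for $K_W+D|_W$. If $W'$ dominates $W$, then a $(K_{W'}+D)$-trivial curve through a very general point is $(K_W+D)$-trivial. So $\rho_W$ factors through $\rho_{W'}$. Choose $W$ so that the base has maximal dimension. Then $\rho_W$ is birationally unchanged on higher models, and we may assume that it is a morphism. Its very general fiber $F$ satisfies $\kappa_\sigma(K_F)=\kappa_\sigma(D|_F)=0$.

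Suppose that $\dim F>0$. On a relative good minimal model of $W$, the crepant transform of the zero boundary of $X$ is vertical. Then Lemma \ref{lemdesc} and $({\rm T}_{n-1})$ show that $D$ is num-effective, a contradiction. Hence
\begin{equation}\label{eqpos}
(K_W+D)\cdot\Gamma>0\quad\text{for every curve $\Gamma$ through a very general point.}
\end{equation}

Now suppose that $K_V+D|_V$ is not big. Both summands are pseudo-effective. So the Iitaka fibration of $V$ has fibers of positive dimension, and $K_V+D|_V$ is not big on a very general one. Replace $V$ by this fiber and then by a higher model. By Theorem \ref{thmab} we may assume that $V$ maps to $W$, and that it maps birationally to a terminal $K$-trivial variety $V_0$. Either $\dim V_0<n$ or $V_0$ is abelian.

The divisor $K_V$ is $\Q$-linearly equivalent to an effective divisor containing all exceptional divisors of $V\to V_0$. So the pushforward $D_0$ of $D|_V$ is not big. We have $D_0\equiv G\geq0$, by $({\rm T}_{n-1})$ or because $V_0$ is abelian. For small $\eta>0$, a good minimal model $V_1$ of $(V_0,\eta G)$ has a $G$-trivial fibration with fibers of positive dimension.

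The map $V_1\dashrightarrow V$ is an open immersion outside codimension two. Thus a very general complete intersection curve in a fiber lifts to a curve $\Gamma\subset V$ with $K_V\cdot\Gamma=D\cdot\Gamma=0$. By \ref{sayvg} we have $K_W\cdot\Gamma\leq0$. This contradicts \eqref{eqpos}.
\end{proof}

\begin{prop}\label{propK}
Assume $({\rm T}_{n-1})$. Then every pseudo-effective $\Q$-divisor $D$ on a $K$-trivial variety $X$ of dimension $n$ is num-effective.
\end{prop}

\begin{proof}
Suppose that $D$ is integral and not num-effective. In particular, $D$ is not big.

\begin{stepb}\label{stb1}
In this step we choose a sequence of polarizations.

Let $H$ be an ample $\Q$-divisor, let $s>0$ be rational, and let $X\dashrightarrow X'$ be a minimal model of the big divisor $H+sD$. Then $X'$ is $K$-trivial. On a common resolution we have $H+sD\geq H'+sD'$, and $H\leq H'$ by the negativity lemma. So $D\geq D'$ there, and $D'$ is not num-effective.

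Choose rational numbers $r_m$ with $1\leq\vol(r_m(D+H/m))\leq2$. Then $r_m\to\infty$. Pass to a minimal model of $D+H/m$, and add a small ample divisor to the transform of $r_m(D+H/m)$. We omit the index $m$ and again write $X$ and $D$ for the models and transforms. We obtain ample $\Q$-divisors $L$ and integers $q=\lfloor r_m/2\rfloor$ such that
$$1\leq L^n\leq3,\qquad q\to\infty,\qquad\tfrac12L\pm qD\ \text{ are big.}$$
Below, bounds are uniform in $m$, and we pass to subsequences freely.
\end{stepb}

\begin{stepb}\label{stb2}
In this step we show that $\ep_n(L)$ is bounded away from zero.

Suppose that $\ep_n(L)\to0$. By Theorem \ref{thmai}(1) there is $1\leq i<n$ such that $\ep_{i+1}(L)\to0$ while $\ep_i(L)$ is bounded away from zero. Lemma \ref{lemgap} gives exceptional lc centers $V$ of pairs $(X,\Delta)$ with $L^{n-i}\cdot V\to0$ and $\Delta\preceq bL$ for a fixed integer $b\geq1$. By Lemma \ref{lembig} we may apply Lemma \ref{lemvol}(2) with $N=bL$, $G=D$ and $B$ a point. This is a contradiction.

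Consequently, subvarieties of $X$ through a very general point have $L$-degree bounded away from zero. The same holds on $X\times X$ for $\Lambda=L_1+L_2$. Here subscripts denote pullback by the projections $p_1$ and $p_2$.
\end{stepb}

\begin{stepb}\label{stb3}
In this step we construct a center on a $\mathbb P^1$-bundle over $X\times X$.

Let $Z$ be a small $\Q$-factorialization of
$${\rm Proj}_{X\times X}\bigoplus_{k\geq0}\ \bigoplus_{a=0}^k\cO(aD_1+(k-a)D_2).$$
There are two disjoint sections $S_0,S_\infty$ and a fiber coordinate $t$ with $\ddiv t=S_0-S_\infty+D_1-D_2$. Put $S=S_0+S_\infty$. Locally over $X\times X$, the Proj is the quotient of $\mathbb P^1$ times an index one cover by a cyclic group acting freely in codimension one. So $(Z,S)$ is plt and $K_Z+S\sim_\Q0$.

Put $N_Z=\Lambda+qS$. Then $H^0(kN_Z)$ is the space $R_k$ of Lemma \ref{lemfrob}, and $N_Z$ is big. The summands with $a=\pm kq$ are nonzero for divisible $k$. So some effective $G\sim_\Q N_Z$ contains neither $S_0$ nor $S_\infty$. Let $Z^+$ be a good minimal model of $(Z,S+\eta G)$ for small $\eta>0$. The transform $N$ of $N_Z$ is semi-ample and big and has the same sections. Moreover $K_{Z^+}\preceq0$, and the transforms of $D_1,D_2$ satisfy $0\preceq D_j^+\preceq N/q$.

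Choose $l$ and nonzero $f_\pm\in H^0(l(\frac12L\pm qD))$. The sections $t^{lq}f_+\otimes f_-$ and $t^{-lq}f_-\otimes f_+$ of $l(N_Z-\frac12\Lambda)$ span a pencil. Let $u$ be their ratio. On a common resolution of $Z$, $Z^+$ and $u$, put $Q=\frac1lu^*\cO_{\mathbb P^1}(1)$. It has degree $2q$ on the general fiber over $X\times X$. Since $\frac12\Lambda+Q$ is semi-ample and $N$ is the moving part of $N_Z$, we have
\begin{equation}\label{eqN}
\tfrac12\Lambda+Q\preceq N.
\end{equation}
We compute intersection numbers on this resolution.

By \eqref{eqN} we have $N^{2n+1}\geq2q(\Lambda/2)^{2n}\to\infty$. On the other hand, $\ep_{2n+1}(N)$ is bounded by Lemma \ref{lemfrob} and Step \ref{stb2}. So there is $i$ such that $\ep_i(N)\to\infty$ and $\ep_{i+1}(N)$ is bounded. By Lemma \ref{lemgap}, a very general point lies on an exceptional lc center $V$ of a pair $(Z^+,\Delta)$, of dimension $v>0$, such that
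\begin{equation}\label{eqV}
N^v\cdot V\ \text{is bounded},\qquad\Delta,\,D_1^+,\,D_2^+\preceq\delta N,\qquad\delta\to0.
\end{equation}
We take $\delta$ rational.
\end{stepb}

\begin{stepb}\label{stb4}
In this step we compare $D_2^+$ with a divisor to which Lemma \ref{lembig} applies.

Let $X\dashrightarrow X'$ be a good minimal model of $L+(q+1)D$. By Step \ref{stb1}, the transform $D'$ is not num-effective. We claim that $D_2^+\geq p_2^*D'$ on a common model.

Fix a divisorial valuation $\nu$ of $\mathbb C(Z)$, and evaluate it on divisors of $X$ and $X'$ through $p_2$. Let $o(G)$ be the infimum of $\nu$ on effective divisors $\Q$-linearly equivalent to $G$. Put $\gamma(s)=o(L+sD)$ for rational $s\geq-q$. This function is convex. The difference $\nu(G)-\nu(G^+)$ is linear in the $\Q$-linear equivalence class of $G$, and it equals $o(N_Z)$ for $G=N_Z$. Hence
$$o(N_Z+D_2)\geq o(N_Z)+\nu(D_2)-\nu(D_2^+).$$
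In the same way, $\gamma(q)\geq\gamma(q+1)-\nu(D)+\nu(D')$.

The space $R_k$ is spanned by elements $t^af\otimes f'$. So $o(N_Z)$ is attained by a divisor
$$(q-s)S_0+(q+s)S_\infty+p_1^*G_1+p_2^*G_2,$$
where $|s|\leq q$, the $G_j$ are effective, and $G_2\sim_\Q L+sD$. Replace $G_2$ by members of $|L+(s+1)D|_\Q$. This gives
$$o(N_Z+D_2)-o(N_Z)\leq\gamma(s+1)-\gamma(s)\leq\gamma(q+1)-\gamma(q).$$
Combining the three inequalities, we get $\nu(D_2^+)\geq\nu(D')$, as claimed.

Thus Lemma \ref{lembig} for $(X',D')$ shows that $K_W+D_2^+|_W$ is big in the following situation: $W$ is a resolution of a subvariety through a very general point, $p_2$ is generically finite on $W$, and either $0<\dim W<n$ or $W$ is birational to an abelian variety. The same holds with the two factors exchanged.
\end{stepb}

\begin{stepb}\label{stb5}
In this step we show that $p_1$ and $p_2$ are generically finite on $V$.

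First, $V$ is generically finite over its image $B$ in $X\times X$. Otherwise \eqref{eqN} and Step \ref{stb2} give $N^v\cdot V\geq2q(\Lambda/2)^{v-1}\cdot B\to\infty$.

Let $W$ be a component of a very general fiber of $p_1$ on a high resolution of $V$, and suppose that $w=\dim W>0$. Then $p_2$ is generically finite on $W$. By \eqref{eqN},
$$N^v\cdot V\geq\bigl((L/2)^{v-w}\cdot p_1(V)\bigr)(N^w\cdot W).$$
So $N^w\cdot W$ is bounded. Neither $W$ nor $p_1(V)$ is uniruled. If $w<n$, then Step \ref{stb4} and Lemma \ref{lemvol}(2) bound $\delta^wN^w\cdot W$ away from zero. This contradicts \eqref{eqV}.

Hence $w=n$. The degree $e$ of $p_2\colon W\to X$ is bounded, by \eqref{eqN}. Let $\psi$ be the norm of $t|_W$, and put
$$G=\ddiv\psi+eD,\qquad G_\pm=\ddiv f_\pm+l(\tfrac12L\pm qD)\geq0.$$
The function $u|_W$ is a constant multiple of $t^{2lq}p_2^*(f_-/f_+)$. Taking norms, we get
$$2lq\,G=p_{2*}\ddiv(u|_W)+e(G_+-G_-).$$
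The zeros and the poles of $u|_W$ each have $L_2$-degree $lQ\cdot L_2^{n-1}\cdot W\leq2^{n-1}lN^n\cdot W$. Also $(G_++G_-)\cdot L^{n-1}=lL^n$. So the reduced support $R$ of the integral divisor $G$ satisfies $R\cdot L^{n-1}=O(1/q)$. Therefore $(D+R)\cdot L^{n-1}\to0$.

If $\kappa(R)=0$, then $\kappa_\sigma(R)=0$ by Theorem \ref{thmab}. Since $eD\sim G$, we get $\kappa_\sigma(D)=0$. Then $D$ is num-effective, which is excluded.

So a multiple of $R$ moves in a pencil. If $n\geq2$, then on a resolution of this pencil $K+D$ is big on the very general fiber, by Lemma \ref{lembig}. Adding fibers and pushing forward, we see that $D+R$ is big. For $n=1$ this is clear. Lemma \ref{lemvol}(1) and the Khovanskii--Teissier inequality now give
$$(D+R)\cdot L^{n-1}\geq\vol(D+R)^{1/n}\geq c_n^{1/n},$$
a contradiction. The argument for $p_2$ is symmetric.
\end{stepb}

\begin{stepb}
In this step we finish the proof.

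By Step \ref{stb5} we have $v\leq n$. If $v<n$, or if $V$ is birational to an abelian variety, then Step \ref{stb4} and Lemma \ref{lemvol}(2) with $B$ a point contradict \eqref{eqV}. So it suffices to show that $V$ is birational to an abelian variety when $v=n$.

Fix $\Sigma\subset X$ as in \ref{sayvg}, containing all points where the Seshadri constant of $L$ differs from $\ep_n(L)$. Let $\widehat V$ be given by Lemma \ref{lemadj}, so that $K_{\widehat V}\preceq\delta N$. Let $V'$ be a resolution of $\widehat V$ on which $p_1$ and $p_2$ are morphisms.

Suppose that $p_j$ ramifies along a prime divisor $R\subset V'$ dominating a divisor $P\not\subset\Sigma$. Then $R$ is not uniruled, so it is not exceptional over $\widehat V$ by \cite{hm}. Since $X$ is canonical and $K_X\sim_\Q0$, the divisor $K_{V'}$ is $\Q$-linearly equivalent to an effective divisor which is at least $R$. Push it forward to $\widehat V$ and pull it back. This gives $R\preceq\delta N|_{V'}$. Therefore
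$$\ep_n(L)^{n-1}\leq L^{n-1}\cdot P\leq\delta N\cdot L_j^{n-1}\cdot V\leq2^{n-1}\delta N^n\cdot V.$$
This is impossible for large $m$. We fix such an $m$. Then the branch divisors of $p_1$ and $p_2$ lie in $\Sigma$.

There are only countably many prime divisors in $\Sigma$. By purity and finite generation of fundamental groups, only countably many normal finite covers of $X$ have branch divisor in $\Sigma$. The image of $V$ in $X\times X$ is the image of the graph of a birational map $X_1\dashrightarrow X_2$ between two of these covers.

For each birational pair of such covers, fix a $\Q$-factorial terminal minimal model $T$ of both. The group ${\rm Bir}(T)$ is a countable union of cosets of $\Aut^0(T)$ (cf.~\cite{hanamura}). Indeed, birational self-maps of $T$ are isomorphisms in codimension one, so they act on the countable set $N^1(T)_\Q$. The stabilizer of an ample class is an algebraic group of automorphisms.

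As $T$ is not uniruled, $\Aut^0(T)$ is an abelian variety acting with finite stabilizers. If $T$ is not abelian, then $\dim\Aut^0(T)<n$. In that case the graphs in each coset sweep out a set of dimension less than $2n$. The resulting countably many proper closed subsets of $X\times X$ do not depend on $V$. So we may choose the point in Step \ref{stb3} outside their preimages. Then $V$ is birational to an abelian variety.
\end{stepb}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take a $\Q$-factorial dlt blow-up. Perturb $C$ to a rational boundary with the same support and reduced part, keeping $K_X+C\equiv0$. The lc places do not change, and $(X,C)$ becomes a CY pair. So it suffices to prove $({\rm T}_n)$ for all $n$. The case $n=0$ is trivial. We assume $({\rm T}_{n-1})$ and $\dim X=n$.

If $C=0$, we pass to a crepant $\Q$-factorial terminalization, where (a) holds trivially. If the new boundary is zero, Proposition \ref{propK} applies. So we may assume that $C\neq0$. Put
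$$\tau=\max\{t\geq0\mid D-tC\text{ is pseudo-effective}\}.$$
Fix a positive integer $r$ such that $rD$ and $r(K_X+C)$ are Cartier.

We use Theorem \ref{thmbirkar}(1) in the following form. If $X'\to Z$ is a $K_{X'}$-Mori fiber space and $X'$ is $\epsilon$-lc of dimension $n$, then a general fiber contains a curve $\Gamma$ in the smooth locus of $X'$ with
\begin{equation}\label{eqbab}
0<-K_{X'}\cdot\Gamma\leq b=b(n,\epsilon).
\end{equation}
Suppose moreover that $(X',C')$ is an lc pair crepant birational to $(X,C)$. Let $D'$ be the pushforward to $X'$ of the pullback of $D$. Then $rD'\cdot\Gamma$ is a non-negative integer. If it is zero, then on a resolved very general fiber $D$ is pseudo-effective and numerically equivalent to an exceptional divisor. So it has $\kappa_\sigma=0$ there, and Lemma \ref{lemdesc} applies.

\begin{stepc}\label{stc1}
In this step we treat condition (b).

Adding small general ample divisors to the $B_j$, we may assume that $K_X+B_j-\lambda D$ is ample. The pairs $(X,B_j)$ are $\epsilon$-lc for some $\epsilon>0$ independent of $j$. For rational $t\geq0$ we have
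\begin{equation}\label{eqscale}
K_X+\frac{B_j}{1+\lambda t}\longrightarrow\frac\lambda{1+\lambda t}(D-tC).
\end{equation}
If $t>\tau$ and $j\gg0$, the left side is not pseudo-effective. Its MMP ends with a Mori fiber space $X'\to Z$, where $X'$ is $\epsilon$-lc. For $\Gamma$ as in \eqref{eqbab},
$$\tau\leq\frac{D'\cdot\Gamma}{-K_{X'}\cdot\Gamma}<t.$$
The middle term is a rational number with denominator at most $rb$. For $t$ close to $\tau$ it must therefore equal $\tau$.

Thus $\tau$ is rational and $D'-\tau C'$ is numerically trivial over $Z$. By \eqref{eqscale}, the divisor $D-\tau C$ satisfies (b). It is num-effective by Lemma \ref{lemdesc}(1), (3) and $({\rm T}_{n-1})$. Hence so is $D$.
\end{stepc}

\begin{stepc}
From now on we assume (a). In this step we treat the case $\tau>0$.

Let $p\colon W\to X$ be a log resolution which is an isomorphism over the generic points of the lc centers. Let $C_W$ be the crepant boundary, and let $S$ be its part of coefficient one. By (a) and \cite[Proposition 2.8]{elmnp}, no stratum of $S$ lies in the diminished base locus of $p^*D$. So there are $\Q$-divisors $G_j\geq0$ on $X$, containing no lc center, such that $G_j\to D$ in $N^1(X)$. We may assume that $G_j-D$ is ample.

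The divisors $p^*G_j$ and their restrictions to the strata of $S$ have bounded degrees, hence bounded multiplicities. By inversion of adjunction, $(W,S+\lambda_0p^*G_j)$ is lc for some $\lambda_0>0$ independent of $j$. Take a convex combination with the sub-lc pair $(W,S+(1+\eta)(C_W-S))$, where $\eta>0$ is small. We find a rational $\lambda>0$ such that $(X,C+2\lambda G_j)$ is lc for every $j$.

For rational $t$ with $0<\lambda t\leq\frac12$, put $B_{j,t}=(1-\lambda t)C+\lambda G_j$. Then $K_X+B_{j,t}\equiv\lambda(G_j-tC)$, and
$$A(E,X,B_{j,t})\geq\tfrac12A(E,X,C)+\lambda t\ord_EC\geq\lambda tA_X(E).$$
So $(X,(1+\lambda t)B_{j,t})$ is klt. If $\tau>0$, choose $t\leq\tau$. Then $D-tC$ satisfies (b), and we conclude by Step \ref{stc1}.
\end{stepc}

\begin{stepc}
In this step we treat the case $\tau=0$.

Put $\epsilon=1/r$, and choose $t$ as above with $tb(n,\epsilon)<1/r$. For $j\gg0$ the divisor $K_X+B_{j,t}$ is not pseudo-effective. Its MMP gives a Mori fiber space $X_1\to Z_1$ on which $tC_1-D_1$ is relatively ample.

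Let $\mu\colon X_2\to X_1$ be a $\Q$-factorial model extracting exactly the divisors $E$ with $A_{X_1}(E)<\epsilon$. Then $X_2$ is $\epsilon$-lc. Each such $E$ has $A(E,X,C)<1/r$, so it is an lc place of $(X,C)$. In particular, the crepant boundary $C_2$ is effective and $C_2\geq\mu^*C_1$.

Let $D_2$ be the pushforward to $X_2$ of the pullback of $D$. We have $\ord_EG_j=0$, while the transform of $G_j$ on $X_1$ is effective. The difference of their orders along $E$ is thus non-positive, and it depends linearly on the numerical class. Letting $j\to\infty$, we obtain $D_2\leq\mu^*D_1$. Hence $tC_2-D_2$ is big over $Z_1$.

Run a $K_{X_2}$-MMP over $Z_1$. It ends with a Mori fiber space $X'\to Z$, where $X'$ is $\epsilon$-lc. For $\Gamma$ as in \eqref{eqbab},
$$0\leq D'\cdot\Gamma\leq tC'\cdot\Gamma\leq tb<1/r.$$
So $D'\cdot\Gamma=0$. By Lemma \ref{lemdesc}(1), (2) and $({\rm T}_{n-1})$, the divisor $D$ is num-effective.
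\end{stepc}
\end{proof}

\section{Proofs of the corollaries and of Proposition \ref{propex}}\label{sec4}

\begin{proof}[Proof of Corollary \ref{corgen}]
Let $(X,C)$ be lc with $K_X+C\equiv0$. Then $K_X+C\sim_\R0$ by abundance. By \cite{tx}, the existence of relative minimal models for smooth varieties implies the existence of minimal models for NQC generalized lc pairs. So Theorem \ref{thmab} gives a minimal model of $(X,\Delta+M)$. It is a birational contraction of $X$, hence again of Calabi--Yau type. Thus we may assume that $K_X+\Delta+M$ is nef.

As in \cite{has}, take a dlt blow-up of $(X,C)$ and replace $(\Delta,M)$ by $((1-s)C+s\Delta,\,sM)$ for small $s>0$. Then $X$ is $\Q$-factorial and klt. By the polytope theorem of \cite[Section 3.3]{hanli}, the nef divisor $K_X+\Delta+M$ is a non-negative combination of nef $\Q$-divisors. Each of them is num-effective by Theorem \ref{thmmain}.
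\end{proof}

\begin{proof}[Proof of Corollary \ref{corklt}]
Put $D=K_X+\Delta+L$. By Theorem \ref{thmab} we may assume that $(X,\Delta)$ is log smooth and has a morphism $f\colon X\to Y$ to its canonical model. Then $f^*H_Y\preceq K_X+\Delta$ for an ample $\Q$-divisor $H_Y$.

On a very general fiber $F$ we have $K_F+\Delta_F\sim_\Q E_F\geq0$. An MMP contracts exactly $E_F$ and ends with a klt CY pair. By Theorem \ref{thmmain} the transform of $L|_F$ is num-effective. Hence $E_F+tL|_F$ is num-effective for some rational $0<t\leq1$. The relative Hilbert scheme has countably many components, so an effective representative spreads out after a generically finite base change. Pushing it forward and dividing by the degree, we obtain a $\Q$-divisor $G\geq0$ on $X$ with $G|_F\equiv(K_X+\Delta+tL)|_F$.

Choose a rational $0<\eta\leq1$ such that $(X,\Delta+\eta G)$ is klt, and put $P=K_X+\Delta+\eta G$. On $F$ we have $\eta tD\preceq P\preceq2D$. Let $g\colon W\to T$ be an equidimensional model over $Y$ of the Iitaka fibration of $P$, as in Lemma \ref{lemrigid}. By Theorem \ref{thmab}, the divisor $P$ has $\kappa_\sigma=0$ on the very general fiber of $g$, and $g^*H_T\preceq P|_W$ for a big $\Q$-divisor $H_T$. So Lemma \ref{lemrigid}(2) gives $D|_W\equiv g^*D_T+N$ with $N$ being $g$-rigid.

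Apply Lemma \ref{lemrigid}(1) to $g$ and to its restriction over a very general point of $Y$. We find that $D_T-H_Y|_T$ is pseudo-effective, and that $2D_T-H_T$ is pseudo-effective over $Y$. By the second fact, $D_T+kH_Y|_T$ is big for $k\gg0$. By the first, $D_T$ is then big. Hence $D$ is num-effective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propex}]
We combine Cutkosky's construction \cite{cutkosky} with a standard rational pencil of matrices having only one semidefinite member.

Let $B$ be the fourth power of an elliptic curve. A real symmetric $4\times4$ matrix defines a class in $N^1(B)$, which is integral if the matrix is. This class is pseudo-effective exactly when the matrix is positive semidefinite. Put
$$H_s=\begin{pmatrix}1&s\\ s&2\end{pmatrix}\oplus\begin{pmatrix}s&2\\ 2&2s\end{pmatrix}.$$
The first block is positive semidefinite exactly for $|s|\leq\sqrt2$, and the second exactly for $s\geq\sqrt2$. So $H_s$ is pseudo-effective if and only if $s=\sqrt2$.

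Choose divisors representing $H_1$ and $H_2$. Let $\pi\colon X=\mathbb P_B(\cO(H_1)\oplus\cO(H_2))\to B$, and let $D$ be the tautological divisor. There are disjoint sections $S_i\sim D-\pi^*H_i$ for $i=1,2$. The pair $(X,S_1+S_2)$ is log smooth, and $K_X+S_1+S_2\sim0$. The divisor
$$D\equiv(2-\sqrt2)S_1+(\sqrt2-1)S_2+\pi^*H_{\sqrt2}$$
is pseudo-effective.

Every numerically trivial line bundle on $X$ is $\pi^*\xi$ for some $\xi\in{\rm Pic}^0(B)$. For $k\geq1$ we have
$$H^0(X,kD+\pi^*\xi)=\bigoplus_{j=0}^kH^0\bigl(B,(k-j)H_1+jH_2+\xi\bigr)=0,$$
because no class $kH_{1+j/k}$ is pseudo-effective. So $D$ is not num-effective. Products with abelian varieties give examples in all dimensions greater than five.
\end{proof}

\end{document}
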